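\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[body={145mm,215mm}]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{trm}{Theorem}[section]
\newtheorem{lem}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{cor}[trm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[trm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[1]{\par\medskip\underline{#1:}}

\begin{document}

\title[Vibrating systems with the Ball--Slemrod feedback]{Strong stability and its failure for vibrating systems with the Ball--Slemrod feedback}
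\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Slemrod proved in 1979 that a quadratic feedback stabilizes a conservative bilinear system weakly if the control operator is compact and the feedback detects every nonzero free motion. We show that these hypotheses do not imply strong stability. The counterexample is a vibrating string with a symmetric control operator that has an analytic kernel. One of its solutions carries an arbitrarily large fraction of its energy to infinite frequency. We also give a criterion for the precompactness of trajectories, based on uniform-in-time bounds for time increments. It yields the strong stabilization of a clamped Euler-Bernoulli beam by an axial load, where the control operator is neither diagonal nor compact.
\end{abstract}

\maketitle

\section{Introduction}

We consider an undamped elastic structure whose stiffness is modulated by one scalar input $p(t)$. Its deflection $u(t)$ lies in a real Hilbert space $H$ and obeys
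\begin{equation}\label{pde}
u_{tt}+Au+p(t)Bu=0,
\end{equation}
with a positive operator $A$ and a symmetric operator $B$. One example is the wave equation with $A=-\Delta$ and $B=I$. Another is the clamped beam under an axial load,
\begin{subequations}\label{beam}
\begin{align}
u_{tt}+u_{xxxx}-p(t)u_{xx}&=0,\qquad 0<x<1,\\
u=u_x&=0,\qquad x\in\{0,1\}.
\end{align}
\end{subequations}
The energy $E=\frac12(|A^{1/2}u|^2+|u_t|^2)$ changes at the rate $-p\la Bu,u_t\ra$. Hence the feedback
\begin{equation}\label{fb}
p=\la Bu,u_t\ra
\end{equation}
dissipates it at the rate $p^2$.

In finite dimensions this design goes back to \cite{JQ}. Ball and Slemrod \cite{BS1} extended it to Hilbert spaces. If $B$ is compact from $D(A^{1/2})$ to $H$, and if $\la Bu,u_t\ra$ vanishes identically along no nonzero free motion, then every solution of \eqref{pde}, \eqref{fb} tends to zero \emph{weakly} in the energy space. Certain non-compact $B$, arising for beams, were treated in \cite{BS2}. Ball and Slemrod raised the question whether the convergence is strong, with the wave equation as the model case; see \cite{Ouz} for a recent account. M\"uller \cite{Mul} gave the first affirmative answer, for a class of problems that includes the string with $B=I$. Couchouron \cite{Cou} obtained strong convergence from the Ball--Slemrod condition for operators $B$ that are diagonal in an eigenbasis of $A$. Other results assume a quantitative observability inequality, either in the energy norm \cite{Ber}, which excludes compact control operators, or in a weaker norm \cite{AO}. To our knowledge it has not been decided whether the hypotheses of \cite{BS1} alone imply strong convergence. Nor are we aware of a proof of strong stability for \eqref{beam}, where $B$ is not diagonal.

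Our aim is to answer both questions. The answer to the first is \emph{negative} (Theorem~\ref{main}). It is so even for $A=-\partial_x^2$ on an interval, a symmetric integral operator $B$ with analytic kernel, and analytic initial data, and the fraction of the energy that is ever dissipated can be made as small as we please. The answer for the clamped beam is \emph{positive}, for all data of finite energy (Theorem~\ref{beamtrm}).

Both are questions about the precompactness of trajectories. The closed loop is not monotone and its linear part is a unitary group, so the criteria of \cite{DS,Webb} do not apply. We start instead from the strategy of Mileti\'c, St\"urzer, Arnold and Kugi \cite{MSAK} for a beam with a nonlinear passive boundary controller. They bound the energy of the time derivative of a solution by showing that its growth is controlled by quantities which the dissipation makes square integrable in time. We apply this idea to the energy of time increments, which requires no regularity of the data, and obtain a sufficient condition for precompactness. The counterexample violates this condition through resonances that move energy while hardly contributing to $p$. There we use the same idea a second time: a weighted energy, controlled by the dissipation, shows that the modes which the energy has left stay quiet for arbitrarily long times. In both arguments we compare the solution with a free motion on bounded time intervals, as in \cite{Ber}. Building a cascade from successive finite-dimensional transfers is an idea familiar from \cite{CKSTT,Tao}.

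Section~\ref{S2} lists the assumptions, and Section~\ref{S3} collects the basic facts on solutions and their limit sets. The precompactness criterion is proved in Section~\ref{S4} and applied to the clamped beam in Section~\ref{S5}. In Section~\ref{S6} we construct an almost lossless transfer of energy among four modes of the string. Infinitely many such transfers are joined in Section~\ref{S7}.

\section{Preliminaries}\label{S2}

The norm of $H$ is denoted by $|\cdot|$. The following two assumptions are always in force.
\begin{description}
\item[(A1)] $A$ is self-adjoint, and $Ae_k=\omega_k^2e_k$ for an orthonormal basis $\{e_k\}_{k\ge1}$ of $H$, where $0<\omega_1\le\omega_2\le\dots\to\infty$.
\item[(A2)] $B:D(A^{1/2})\to H$ is bounded and symmetric.
\end{description}
The state $y=[u,v]$ belongs to $\HH:=D(A^{1/2})\times H$, with $\|y\|^2=|A^{1/2}u|^2+|v|^2$. We write $u_k=\la u,e_k\ra$, $v_k=\la v,e_k\ra$, $B_{ik}=\la Be_i,e_k\ra$, and
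\[
E_k(y):=\tfrac12(\omega_k^2u_k^2+v_k^2),\qquad E(y):=\sum_kE_k(y),\qquad q(y):=\la Bu,v\ra .
\]
The operator $\LL[u,v]:=[v,-Au]$ generates a unitary group $\e^{t\LL}$, which preserves each $E_k$. Its orbits are the \emph{free motions}. The closed loop \eqref{pde}, \eqref{fb} becomes
\begin{equation}\label{ivp}
y_t=\LL y-p\,[0,Bu],\qquad p=q(y),\qquad y(0)=y_0 .
\end{equation}
The condition of Ball and Slemrod, which is assumed only where stated, reads:
\begin{description}
\item[(A3)] If $q(\e^{t\LL}y)=0$ for all $t\ge0$, then $y=0$.
\end{description}
It is necessary for stability, since a free motion with $q\equiv0$ solves \eqref{ivp}.

\begin{trm}[\cite{BS1}]\label{bs}
If $B:D(A^{1/2})\to H$ is compact and {\rm(A3)} holds, then every solution of \eqref{ivp} tends to zero weakly in $\HH$ as $t\to\infty$.
\end{trm}

\section{Solutions and their $\omega$-limit Sets}\label{S3}

\begin{prop}\label{exist}
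For every $y_0\in\HH$ problem \eqref{ivp} has a unique global mild solution. On bounded time intervals it depends continuously on $y_0$ and on $B$ (in the operator norm). For every bounded real sequence $\{\nu_k\}$,
\begin{equation}\label{flux}
\frac{\d}{\d t}\sum_k\nu_kE_k(y)=-p\sum_k\nu_k(Bu)_kv_k .
\end{equation}
In particular $\frac{\d}{\d t}E(y)=-p^2$ and $\int_0^\infty p^2\d t\le E(y_0)$.
\end{prop}

\begin{proof}
The nonlinearity is Lipschitz continuous on bounded sets. So a unique mild solution exists as long as it stays bounded \cite[Theorem~6.1.4]{Pazy}. Its coordinates are $C^1$ and satisfy $\frac{\d}{\d t}E_k=-p(Bu)_kv_k$. We integrate in time and sum by dominated convergence to get \eqref{flux}. Hence the solution is bounded and global. Continuous dependence follows from Gronwall's inequality.
\end{proof}

For $t,\tau\ge0$, Duhamel's formula gives
\begin{equation}\label{duh}
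\|y(t)-\e^{(t-\tau)\LL}y(\tau)\|\le\Big|\int_\tau^t|p|\,|Bu|\d s\Big| .
\end{equation}
Let $\omega(y_0)$ be the set of all strong limits of sequences $y(t_n)$ with $t_n\to\infty$.

\begin{lem}\label{omega}
Let $y_*\in\omega(y_0)$. Then $E(y_*)=\lim_{t\to\infty}E(y(t))$, and for all $t\ge0$ we have $\e^{t\LL}y_*\in\omega(y_0)$ and $q(\e^{t\LL}y_*)=0$. Hence, under {\rm(A3)}, every precompact trajectory converges to zero.
\end{lem}

\begin{proof}
The first claim holds because $E(y(t))$ is monotone. Let $y(t_n)\to y_*$. By \eqref{duh} and $p\in L^2(\R^+)$, we have $y(t_n+t)\to\e^{t\LL}y_*$ locally uniformly in $t$. Thus $\int_0^Tq(\e^{t\LL}y_*)^2\d t=\lim_n\int_{t_n}^{t_n+T}p^2\d t=0$ for all $T$.
\end{proof}

\section{Precompactness of Trajectories}\label{S4}

In place of the energy of $y_t$ used in \cite{MSAK}, we consider the energy of a free time increment and the corresponding flux:
\begin{align*}
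D_s(y)&:=\tfrac14\|\e^{s\LL}y-y\|^2=\sum_k(1-\cos\omega_ks)E_k(y),\\
Q_s(y)&:=\sum_k(1-\cos\omega_ks)(Bu)_kv_k .
\end{align*}
By \eqref{flux}, $\frac{\d}{\d t}D_s(y)=-p\,Q_s(y)$. The next condition, which concerns free motions only, makes the second factor square integrable as well.
\begin{description}
\item[(A4)] There are $K,T\ge1$ such that, for all $y\in\HH$ and $0<s\le1$,
\[
\int_0^1Q_s(\e^{t\LL}y)^2\d t\le K\int_{-T}^Tq(\e^{t\LL}y)^2\d t .
\]
\end{description}

\begin{trm}\label{compact}
Under {\rm(A4)}, every trajectory of \eqref{ivp} is precompact in $\HH$. If {\rm(A3)} holds too, then $\|y(t)\|\to0$ for every $y_0\in\HH$.
\end{trm}

\begin{proof}
Below, $C$ is independent of $s$ and $\tau$. For $\tau\ge T$ let $I=[\tau-T,\tau+T]$ and $\tilde y(t)=\e^{(t-\tau)\LL}y(\tau)$. By \eqref{duh}, $\|y-\tilde y\|\le C\|p\|_{L^2(I)}$ on $I$. The forms $q$ and $Q_s$ are Lipschitz continuous on bounded sets, uniformly in $s$. So (A4) gives
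\[
\|Q_s(y)\|_{L^2(\tau,\tau+1)}\le\sqrt K\,\|q(\tilde y)\|_{L^2(I)}+C\|p\|_{L^2(I)}\le C\|p\|_{L^2(I)} .
\]
We square this and sum over $\tau,\tau+1,\dots$. The Cauchy--Schwarz inequality then yields
\[
\sup_{t\ge\tau}D_s(y(t))\le D_s(y(\tau))+C\int_{\tau-T}^\infty p^2\d t .
\]
As $s\to0$, $D_s$ tends to zero uniformly on the compact set $y([0,\tau])$. Since $\tau$ is arbitrary, $\sup_{t\ge0}D_s(y(t))\to0$. Finally,
\[
\sum_{\omega_k\ge2/r}E_k(y(t))\le2\sum_k\Big(1-\frac{\sin\omega_kr}{\omega_kr}\Big)E_k(y(t))=\frac2r\int_0^rD_s(y(t))\d s ,
\]
which tends to zero with $r$, uniformly in $t$. This proves precompactness. The last claim follows from Lemma~\ref{omega}.
\end{proof}

We first test the criterion on diagonal operators. For these, strong convergence under (A3) is the subject of \cite{Mul,Cou}, and we do not claim it as new.

\begin{cor}
If $Be_k=B_{kk}e_k$ for all $k$, then every trajectory is precompact. If $B=I$, and $P_\omega$ denotes the projection onto $\ker(A-\omega^2)$, then the solution with data $[u^0,v^0]$ satisfies
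\[
\lim_{t\to\infty}E(y(t))=\sum_{\omega>0}\omega\,\big(|P_\omega u^0|^2|P_\omega v^0|^2-\la P_\omega u^0,P_\omega v^0\ra^2\big)^{1/2}.
\]
\end{cor}

\begin{proof}
Along a free motion, $u_kv_k$ is a sinusoid of frequency $2\omega_k$. Therefore
\[
Q_s(y)=q(y)-\tfrac12q(\e^{s\LL/2}y)-\tfrac12q(\e^{-s\LL/2}y),
\]
and (A4) holds with $K=4$, $T=2$. For $B=I$ we have $(P_\omega u)_{tt}=-(\omega^2+p)P_\omega u$, so the Gram determinant of $P_\omega u$ and $P_\omega v$ is constant in time. At a point $[u,v]\in\omega(y_0)$, all Fourier coefficients of $q(\e^{t\LL}[u,v])$ vanish. This means $P_\omega u\perp P_\omega v$ and $|P_\omega v|=\omega|P_\omega u|$. The energy in this eigenspace is then $\omega|P_\omega u||P_\omega v|$, and the formula follows.
\end{proof}

\section{Asymptotic Stability -- The Clamped Beam}\label{S5}

For \eqref{beam} we have $H=L^2(0,1)$, $D(A^{1/2})=H^2_0(0,1)$ and $B=-\partial_x^2$. In the Appendix we verify that, for some $c,C>0$ and all $i\ne k$ and $j$,
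\begin{subequations}\label{spec}
\begin{gather}
\big|\omega_k-\tfrac{\pi^2}4(2k+1)^2\big|<\tfrac14,\qquad 2\omega_j\ne\omega_i\pm\omega_k,\label{spec1}\\
c\le\frac{B_{kk}}{\omega_k}\le C,\qquad\frac{|B_{ik}|}{\omega_i}\le\frac C{i+k}.\label{spec2}
\end{gather}
\end{subequations}

\begin{lem}\label{obs}
There are $c,C>0$ and $T\ge1$ such that, for all $y\in\HH$ and $0<s\le1$,
\[
\int_0^1Q_s(\e^{t\LL}y)^2\d t\le C\sum_kE_k(y)^2,\qquad
\int_0^Tq(\e^{t\LL}y)^2\d t\ge c\sum_kE_k(y)^2 .
\]
\end{lem}

\begin{proof}
By density we may assume that $y$ has finitely many modes. Along the free motion let $f_{ik}(t):=B_{ik}u_i(t)v_k(t)$. Both $q$ and $Q_s$ have the form $\sum_{i,k}\nu_kf_{ik}$ with $|\nu_k|\le2$.

\step{Step 1 (upper bounds)}
For a finite sum of exponentials, with repetitions allowed, and for $T\ge1$,
\begin{equation}\label{sieve}
\frac1T\int_0^T\Big|\sum_rc_r\e^{\ii\lambda_rt}\Big|^2\d t\le C\sum_{|\lambda_r-\lambda_{r'}|\le1}|c_r||c_{r'}|\le C\sum_rN_r|c_r|^2,
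\end{equation}
where $N_r=\#\{r':|\lambda_r-\lambda_{r'}|\le1\}$. To see this, majorize the indicator function of $[0,T]$ by a multiple of $\big(\frac{2T}t\sin\frac t{2T}\big)^2$, whose Fourier transform is $O(T)$ and vanishes outside $[-1,1]$.

For $i\ne k$, the function $f_{ik}$ consists of four exponentials with frequencies $\pm\omega_i\pm\omega_k$. By \eqref{spec2} their coefficients are bounded by $C\sqrt{E_iE_k}/(i+k)$. We count close frequencies with the divisor bound, as in \cite{Bou}. An integer $n\ne0$ has $O(|n|^{1/4})$ representations $\pm a^2\pm b^2$ \cite[Theorems~315 and~338]{HW}. By \eqref{spec1}, the off-diagonal terms thus have $N_r\le C(i+k)^{1/2}$. For $R,T\ge1$, \eqref{sieve} and the Cauchy--Schwarz inequality give
\begin{equation}\label{off}
\frac1T\int_0^T\Big|\sum_{\substack{i\ne k\\i+k>R}}\nu_kf_{ik}\Big|^2\d t\le C\sum_{i+k>R}\frac{E_iE_k}{(i+k)^{3/2}}\le\frac C{\sqrt R}\sum_kE_k^2 .
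\end{equation}
The diagonal term $f_{kk}$ is a sinusoid with frequency $2\omega_k$ and amplitude $B_{kk}E_k/\omega_k$. Applying \eqref{sieve} to these terms, and \eqref{off} with $R=T=1$, proves the first inequality.

\step{Step 2 (lower bound)}
Ingham's inequality \cite{Ing} states that the left side of \eqref{sieve} is at least $c_0\sum|c_r|^2$, with an absolute constant $c_0>0$, if the frequencies are $g$-separated and $T\ge4\pi/g$. For fixed $R$, the distinct frequencies of
\[
\sum_kf_{kk}+\sum_{i\ne k,\ i+k\le R}f_{ik}
\]
lie in a separated set that does not depend on $y$. By \eqref{spec1}, only $f_{kk}$ contributes to the frequencies $\pm2\omega_k$. So for $T\ge T(R)$ the mean square of this sum over $[0,T]$ is at least $c\sum E_k^2$, with $c$ independent of $R$. For large $R$ the remainder \eqref{off} is absorbed.
\end{proof}

\begin{trm}\label{beamtrm}
Every finite energy solution of \eqref{beam} with $p=-\int_0^1u_{xx}u_t\d x$ tends to zero in $H_0^2(0,1)\times L^2(0,1)$.
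\end{trm}

\begin{proof}
Lemma~\ref{obs} implies (A3) and (A4), so Theorem~\ref{compact} applies.
\end{proof}

\section{Loss of Asymptotic Stability -- One Resonant Cell}\label{S6}

From here on $H=L^2(0,\pi)$ and $A=-\partial_x^2$ with Dirichlet conditions. Thus $e_k=\sqrt{2/\pi}\sin kx$ and $\omega_k=k$, and $\e^{t\LL}$ is $2\pi$-periodic. For a function $f$ on $\HH$ we set
\[
\MM(f)(y):=\frac1{2\pi}\int_0^{2\pi}f(\e^{t\LL}y)\d t .
\]
We use the complex amplitudes $a_k:=u_k-\ii v_k/k$. Then $E_k=\frac12k^2|a_k|^2$, and the free motion is $u_k(t)=\Re(a_k\e^{\ii kt})$.

A \emph{cell} consists of four positive integers $j,l,m,n$ with
\[
l=j-n\ \text{ odd},\qquad m=j+l,\qquad\alpha:=n/j\le\tfrac14 .
\]
Then $m+n=2j$ and $m-n=2l$, and the set $\Sigma:=\{2j,2l,2n,m+j,m-j\}$ has five elements. Given $b,\eta,\theta,\lambda>0$, we define a symmetric operator $\Gamma$ by
\begin{equation}\label{gamma}
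\tfrac14\la\Gamma u,u\ra=u_j^2-b\,u_mu_n+\lambda u_l^2+\eta u_n^2+\theta u_ju_m .
\end{equation}
The form $q_\Gamma(y):=\la\Gamma u,v\ra$ is the time derivative of $\frac12\la\Gamma u,u\ra$. Therefore
\begin{equation}\label{four}
q_\Gamma(\e^{t\LL}y)=\Re\sum_{\Omega\in\Sigma}\ii\Omega h_\Omega\e^{\ii\Omega t},
\end{equation}
where
\begin{equation}\label{h}
\begin{gathered}
h_{2j}=a_j^2-ba_ma_n,\qquad h_{2l}=\lambda a_l^2-ba_m\bar a_n,\qquad h_{2n}=\eta a_n^2,\\
h_{m+j}=\theta a_ma_j,\qquad h_{m-j}=\theta a_m\bar a_j .
\end{gathered}
\end{equation}

The terms of \eqref{gamma} play the following roles. The feedback holds the state near $a_j^2=ba_ma_n$. The $\eta$-term slowly drains the low mode $n$, at little cost in energy, and this forces the energy of mode $j$ into mode $m$. For large $\lambda$, a tiny amplitude $a_l$ cancels the loss at the frequency $m-n$. The $\theta$-term makes the final state stable.

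We begin with this last point. Let $\nu_j=\nu_l=1$, $\nu_n=2l/n$ and $\nu_m=0$, and set
\[
G:=\sum_k\nu_kE_k,\qquad R_\Gamma:=\sum_k\nu_k(\Gamma u)_kv_k,\qquad\ell_\Gamma:=(\Gamma u)_m=2\theta u_j-2bu_n,
\]
with sums over the cell.

\begin{lem}\label{coerc}
For $b,\eta,\theta>0$ there is $\delta\in(0,\frac14]$, independent of $\lambda$, such that
\[
\MM(q_\Gamma R_\Gamma)\ge2\delta\,\MM\big(q_\Gamma^2+R_\Gamma^2+E_m\ell_\Gamma^2\big)\qquad\text{whenever }E_j\le\delta E_m .
\]
\end{lem}

\begin{proof}
We have $R_\Gamma(\e^{t\LL}y)=\Re\sum_{\Omega\in\Sigma}\ii r_\Omega\e^{\ii\Omega t}$ with
\begin{gather*}
r_{2j}=2ja_j^2-2lba_ma_n,\qquad r_{2l}=2l(\lambda a_l^2+ba_m\bar a_n),\\
r_{2n}=4l\eta a_n^2,\qquad r_{m\pm j}=\pm jh_{m\pm j}.
\end{gather*}
Put $X=a_j^2$, $P=ba_ma_n$ and $W=\lambda a_l^2$. Then $\MM(q_\Gamma R_\Gamma)=\frac12\sum\Omega\Re(h_\Omega\bar r_\Omega)$ equals
\[
2j^2|X|^2-2jm\Re(X\bar P)+2ln|P|^2+2l^2|W|^2+4ln\eta^2|a_n|^4+j^2\theta^2|a_m|^2|X| .
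\]
The mixed term is at most $ln|P|^2+\frac{j^2m^2}{ln}|X|^2$ in absolute value. If $|X|\le\frac{ln\theta^2}{2m^2}|a_m|^2$, it is absorbed by half of the third and half of the last term. In this case $\MM(q_\Gamma R_\Gamma)$ is bounded below by a positive multiple of
\[
|X|^2+|P|^2+|W|^2+|a_n|^4+|a_m|^2|X| .
\]
A multiple of the same expression bounds $\MM(q_\Gamma^2+R_\Gamma^2+E_m\ell_\Gamma^2)$ from above. Neither constant involves $\lambda$.
\end{proof}

On the eight-dimensional state space of the cell we define
\[
F(t,Y):=-q_\Gamma(\e^{t\LL}Y)\,\e^{-t\LL}[0,\Gamma u(t)],\qquad[u(t),v(t)]=\e^{t\LL}Y .
\]
Let $\bar F(Y)$ be its mean over a period. The \emph{averaged system} is $Y'=\bar F(Y)$, where the prime refers to a slow time $\tau$. Along its solutions $E(Y)'=-\MM(q_\Gamma^2)\le0$, so they are global for $\tau\ge0$. If $Y(\tau)$ is a solution, so is $\rho Y(\rho^2\tau)$.

In amplitudes, $a_k'$ is the mean of $\frac\ii k\,q_\Gamma\,(\Gamma u)_k\,\e^{-\ii kt}$. If all amplitudes are real, then $q_\Gamma$ is odd in $t$ and $\Gamma u$ is even. So they stay real, and \eqref{four} gives
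\begin{subequations}\label{av}
\begin{align}
a_j'&=-2a_jh_{2j}-\theta^2a_m^2a_j,\\
a_m'&=\tfrac bm\,a_n(jh_{2j}+lh_{2l})-\theta^2a_j^2a_m,\\
a_n'&=\tfrac bn\,a_m(jh_{2j}-lh_{2l})-2\eta^2a_n^3,\\
a_l'&=-2\lambda a_lh_{2l}.
\end{align}
\end{subequations}

\begin{lem}\label{cell}
For every cell and every $\kappa>0$ there are $b,\eta,\theta,\lambda,T>0$ and a real solution $Y$ of \eqref{av}, with $a_j>0$ on $[0,T]$, such that
\begin{gather*}
E_j(Y(0))=1,\qquad E(Y(0))\le1+\kappa,\\
E_m(Y(T))>1-\tfrac34\alpha,\qquad G(Y(T))<\frac{\alpha\delta}{640}.
\end{gather*}
Here $\delta$ is the constant of Lemma~\ref{coerc}.
\end{lem}

\begin{proof}
The parameters are chosen in the order $b,\eta,\theta,T,\lambda$.

\step{Step 1 (reduced system)}
We first put $h_{2l}=0$ in \eqref{av} and write $x,w,z$ for $a_j,a_m,a_n$. With $h=x^2-bwz$ this gives
\begin{equation}\label{red}
x'=-2xh-\theta^2w^2x,\qquad w'=\tfrac{bj}mzh-\theta^2x^2w,\qquad z'=\tfrac{bj}nwh-2\eta^2z^3 .
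\end{equation}
Take $x(0)=\sqrt2/j$, and $w(0)>0$ with $\frac12m^2w(0)^2\le\kappa/3$. Fix $b$ so large that $z(0):=x(0)^2/(bw(0))$ satisfies $\frac12n^2z(0)^2\le\kappa/3$. Then $h(0)=0$. The functions $\EE=\frac12(j^2x^2+m^2w^2+n^2z^2)$ and $J=\frac j4x^2+\frac n2z^2$ obey
\begin{subequations}
\begin{align}
\EE'&=-2j^2h^2-2n^2\eta^2z^4-(j^2+m^2)\theta^2x^2w^2,\label{Ep}\\
J'&=-jh^2-2n\eta^2z^4-\tfrac j2\theta^2x^2w^2.\label{Jp}
\end{align}
\end{subequations}
Let $\eta>0$ and $\theta\ge0$. Then $h^2$ and $z^4$ are integrable and uniformly continuous on $\R^+$. Hence $h$ and $z$ tend to zero, and so do $x$ and $J$.

Moreover $x,w,z$ remain positive. This is clear for $x$. The set $\{w=z=0\}$ is invariant, so at a first zero of $wz$ exactly one factor would vanish. Since $h=x^2>0$ there, that factor would have a positive derivative, which is impossible.

\step{Step 2 (choice of $\eta$)}
Let $\theta=0$. Then
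\[
h'=-\big(4x^2+\tfrac{b^2j}mz^2+\tfrac{b^2j}nw^2\big)h+2b\eta^2wz^3 .
\]
As long as $\EE\ge\frac12$, the bracket has a positive lower bound that is independent of $\eta$. We multiply by $h$ and use $h(0)=0$, the boundedness of $w,z$, and \eqref{Jp}. This gives
\[
\int_0^\tau h^2\le C\eta^4\int_0^\tau z^4\le C\eta^2,
\]
with constants independent of $\eta$. Again by \eqref{Jp},
\[
2n^2\eta^2\int_0^\tau z^4\le nJ(0)=\tfrac12\alpha+\tfrac12n^2z(0)^2 .
\]
So \eqref{Ep} yields $\EE(\tau)\ge1-\frac12\alpha-C\eta^2$. Fix $\eta$ with $C\eta^2\le\alpha/8$. Then $\EE$ never reaches $\frac12$, and $\EE\ge1-\frac58\alpha$ for all times.

\step{Step 3 (choice of $\theta$ and $T$)}
By \eqref{Ep} and \eqref{Jp}, $|\EE'|\le C_*|J'|$ with $C_*$ depending only on the cell. Thus $\EE(\infty)\ge\EE(\tau)-C_*J(\tau)$ for all $\tau$ and $\theta$. For $\theta=0$ and some large $\tau$, the right side exceeds $1-\frac34\alpha$. By continuity this persists for some $\theta>0$, which we fix. Now $\delta$ is determined. Since $x,z\to0$, we can fix $T$ with
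\begin{equation}\label{end}
\tfrac12m^2w(T)^2>1-\tfrac34\alpha,\qquad\tfrac12j^2x(T)^2+ln\,z(T)^2<\frac{\alpha\delta}{640}.
\end{equation}

\step{Step 4 (choice of $\lambda$)}
This is a singular limit of Tikhonov type. For $\lambda\ge1$ we solve \eqref{av} with the same data and with $a_l(0)=x(0)/\sqrt\lambda$. Then $h_{2l}(0)=0$, the amplitudes are bounded uniformly in $\lambda$, and with $P=ba_ma_n$,
\[
h_{2l}'=-4\lambda(P+h_{2l})h_{2l}-P' .
\]
By Step 1, $bwz\ge3P_0$ on $[0,T]$ for some $P_0>0$. As long as $P\ge2P_0$ and $|h_{2l}|\le P_0$, the derivative $P'$ is bounded uniformly in $\lambda$, and therefore $h_{2l}=O(1/\lambda)$. Gronwall's inequality then gives $(a_j,a_m,a_n)=(x,w,z)+O(1/\lambda)$. For large $\lambda$ both conditions thus persist on $[0,T]$. Moreover $a_l^2=(P+h_{2l})/\lambda=O(1/\lambda)$. So for large $\lambda$ the assertions follow from the choice of the data and from \eqref{end}.
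\end{proof}

We shall need first order averaging \cite{SVM} in the presence of a forcing term.

\begin{lem}\label{aver}
For $\Gamma,T,Y$ as in Lemma~\ref{cell} there is $K\ge1$ with the following property. Let $0<\eps\le1$, $\rho>0$ with $\frac12\le\rho^2\le2$, and $0\le t-t_0\le2T/\eps^2$. Suppose that $Z=[u,v]$ takes values in the state space of the cell, that $E(Z)\le2$, and that
\[
Z_t=\LL Z-\eps^2q_\Gamma(Z)[0,\Gamma u]+f\qquad\text{on }[t_0,t].
\]
Then
\[
\big\|\e^{-(t-t_0)\LL}Z(t)-\rho Y(\rho^2\eps^2(t-t_0))\big\|\le K\Big(\|Z(t_0)-\rho Y(0)\|+\eps^2+\int_{t_0}^t\|f\|\d s\Big).
\]
\end{lem}

\begin{proof}
We may take $t_0=0$. The function $\zeta=\e^{-t\LL}Z$ solves $\zeta_t=\eps^2F(t,\zeta)+\e^{-t\LL}f$. The primitive $U(t,\cdot)=\int_0^t(F(s,\cdot)-\bar F)\d s$ is periodic in $t$ and polynomial in the state. Hence $\xi=\zeta-\eps^2U(t,\zeta)$ satisfies $\xi=\zeta+O(\eps^2)$ and $\xi_t=\eps^2\bar F(\xi)+O(\eps^4+\|f\|)$. Now apply Gronwall's inequality.
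\end{proof}

\section{Loss of Asymptotic Stability -- The Cascade}\label{S7}

Fix an integer $N_0\ge5$. For $N\ge1$ we use the cell
\[
n_N=3N,\qquad l_N=2^{N+N_0}+3,\qquad j_N=l_N+n_N,\qquad m_N=j_N+l_N=j_{N+1}.
\]
So each cell delivers its energy to the input mode of the next one. Let $\kappa_N=\e^{-m_N}$. With $\alpha_N=n_N/j_N$ we have
\begin{equation}\label{sums}
\sum_N\alpha_N\le6\cdot2^{-N_0}<\tfrac14,\qquad\sum_N\kappa_N\le2^{-N_0}.
\end{equation}

The integers $j_N,l_N,n_N$, $N\ge1$, are pairwise distinct, because $l_N<j_N<l_{N+1}$ and only the $n_N$ are divisible by $3$. Let $S$ be the set of these integers. The frequency sets $\Sigma_N$ are \emph{pairwise disjoint}. Indeed, their even elements are the numbers $2k$ with $k\in S$. Their odd elements are $l_N$ and $3l_N+6N$, and only the latter are divisible by $3$.

Let $\Gamma_N,T_N,Y_N,\delta_N$ be given by Lemma~\ref{cell} for the $N$-th cell and $\kappa=\kappa_N$. For numbers $\eps_N>0$ to be chosen, let
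\[
B_N:=\sum_{i=1}^N\eps_i\Gamma_i,\qquad q_N(y):=\la B_Nu,v\ra,\qquad\ell_N:=(B_Nu)_{m_N}=\eps_N\ell_{\Gamma_N}.
\]
Let $S_N$ be the set of modes of the first $N$ cells. We extend the weights $\nu_k$ of the $N$-th cell to $S_N$ by the value $1$, and set
\[
G_N:=\sum_{k\in S_N}\nu_kE_k,\qquad R_N:=\sum_{k\in S_N}\nu_k(B_Nu)_kv_k=q_{N-1}+\eps_NR_{\Gamma_N}.
\]
Thus $G_N$ dominates the energy of the modes in $S_N\setminus\{m_N\}$. We also put $m_0=j_1$, $S_0=\{m_0\}$, $\delta_0=\frac14$, and let $B_0,q_0,\ell_0,G_0$ be zero. Operator norms are taken in $H$.

\begin{lem}\label{detect}
If $q_N(\e^{t\LL}y)=0$ for all $t\ge0$, then $a_k=0$ for all $k\in S_N\setminus\{m_N\}$.
\end{lem}

\begin{proof}
Since the $\Sigma_i$ are disjoint, all coefficients \eqref{h} of the first $N$ cells vanish. In each cell $h_{2n}=0$ gives $a_n=0$. Then $h_{2j}=h_{2l}=0$ gives $a_j=a_l=0$.
\end{proof}

Each cell will work much more slowly than its predecessors. We therefore need a bound on the earlier modes that does not depend on the length of the time interval. As in Theorem~\ref{compact}, we obtain it by estimating all error terms by the dissipation.

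\begin{lem}\label{wake}
There is an absolute constant $\sigma\in(0,\frac1{16}]$ with the following property. Let $N\ge1$, $\eps\ge0$, $0<\mu\le1$ and $0<\gamma\le\delta_N\mu/2$, and assume
\[
\|B_{N-1}\|\le\sigma,\qquad\frac{2l_N}{n_N}\,\eps_N\|\Gamma_N\|+\eps\|\Gamma_{N+1}\|\le\sigma\sqrt\gamma .
\]
Let $y$ solve \eqref{ivp} with $B=B_N+\eps\Gamma_{N+1}$ and $E(y_0)\le2$. Let $t_0\ge0$ and $t_i=t_0+2\pi i$. If $G_N(y(t_0))\le\gamma$, and $E_{m_N}(y(t_i))\ge\mu$ for $0\le i<M$, then
\[
G_N(y(t_M))\le2\gamma,\qquad\int_{t_0}^{t_M}\big(q_N(y)^2+\ell_N(y)^2\big)\d t\le\frac{5\gamma}{\delta_N\mu}.
\]
\end{lem}

\begin{proof}
Let $I_i=[t_i,t_{i+1}]$ and $p_i=\|p\|_{L^2(I_i)}$, so that $\sum p_i^2\le2$. Assume inductively that $G_N(y(t_i))\le2\gamma$ for some $i<M$. On $I_i$ let $\tilde y=[\tilde u,\tilde v]=\e^{(t-t_i)\LL}y(t_i)$.

\step{Step 1 (comparison with the free motion)}
Each of $q,q_N,R_N$ has the form $\la\Xi u,v\ra$ with $\|\Xi-B_{N-1}\|\le\sigma\sqrt\gamma$. In particular $\|\Xi\|\le2\sigma$. The operator $B_{N-1}$ only involves the modes in $S_{N-1}$, whose energy in $\tilde y$ is at most $2\gamma$. Since $\|\tilde y\|\le2$, we get
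\[
|\Xi\tilde u|,\ |\Xi^*\tilde v|\le\beta:=4\sigma\sqrt\gamma .
\]
Thus $|Bu|\le\beta+2\sigma\|y-\tilde y\|$. Also $\int_{I_i}|p|\d t\le\sqrt{2\pi}\,p_i<4$. So \eqref{duh} gives $\|y-\tilde y\|\le6\beta p_i$ on $I_i$. It follows that
\[
|\la\Xi u,v\ra-\la\Xi\tilde u,\tilde v\ra|\le2\beta\|y-\tilde y\|+2\sigma\|y-\tilde y\|^2\le C\sigma^2\gamma p_i,
\]
with an absolute constant $C$. Likewise $|\ell_N(y)-\ell_N(\tilde y)|\le\sigma\sqrt\gamma\,\|y-\tilde y\|\le C\sigma^2\gamma p_i$. We fix $\sigma$ so small that
\begin{equation}\label{err}
\|Q(y)-Q(\tilde y)\|_{L^2(I_i)}\le\tfrac14\gamma p_i\qquad\text{for }Q\in\{q,q_N,R_N,\ell_N\}.
\end{equation}

\step{Step 2 (balance of $G_N$)}
The only mode of $S_N$ on which $\Gamma_{N+1}$ acts is $m_N$, and its weight is zero. So \eqref{flux} reads $\frac{\d}{\d t}G_N(y)=-pR_N(y)$. Since the frequency sets are disjoint,
\[
\MM(qR_N)=\MM(q_{N-1}^2)+\eps_N^2\MM(q_{\Gamma_N}R_{\Gamma_N}),
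\]
and $\MM(q_N^2)$ and $\MM(R_N^2)$ split in the same way. At time $t_i$ we have $E_{j_N}\le2\gamma\le\delta_NE_{m_N}$. Hence Lemma~\ref{coerc} and $4\delta_N\le1$ give
\[
\int_{I_i}q(\tilde y)R_N(\tilde y)\d t\ge2\delta_Nd_i^2,\qquad d_i^2:=\int_{I_i}\big(q_N^2+R_N^2+\mu\ell_N^2\big)(\tilde y)\d t .
\]
We write $pR_N(y)=q(\tilde y)R_N(\tilde y)+(p-q(\tilde y))R_N(\tilde y)+p(R_N(y)-R_N(\tilde y))$. By \eqref{err},
\[
\int_{I_i}pR_N(y)\d t\ge2\delta_Nd_i^2-\tfrac14\gamma p_id_i-\tfrac14\gamma p_i^2\ge\delta_Nd_i^2-\tfrac12\gamma p_i^2 .
\]
Summation over the periods treated so far yields
\[
G_N(y(t_{i+1}))+\delta_N\sum_{r\le i}d_r^2\le\gamma+\tfrac12\gamma\sum_{r\le i}p_r^2\le2\gamma .
\]
This closes the induction. By \eqref{err}, the integral in the statement is at most $\frac2\mu\sum d_i^2+\frac14\gamma^2\sum p_i^2\le5\gamma/(\delta_N\mu)$.
\end{proof}

\begin{trm}\label{main}
Let $A=-\partial_x^2$ on $(0,\pi)$ with Dirichlet conditions, and let $0<\chi<1$. There are a symmetric integral operator $B$ with real analytic kernel, which satisfies {\rm(A3)}, and real analytic data $y_0\ne0$, such that the solution of \eqref{ivp} obeys
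\[
E(y(t))\ge\chi\,E(y_0)\qquad\text{for all }t\ge0 .
\]
All solutions of this system tend to zero weakly. Hence weak convergence cannot be replaced by strong convergence in Theorem~\ref{bs}.
\end{trm}

\begin{proof}
Choose $N_0\ge5$ with $1-2^{3-N_0}\ge\chi$. Throughout, $\rho$ is a positive number with $\frac12\le\rho^2\le2$.

\step{Step 1 (tolerances)}
The following constants are fixed for all $N$ before any $\eps_N$ is chosen. Let $K_N$ be given by Lemma~\ref{aver}, and set
\[
\mu_N:=\tfrac14\min_{[0,T_N]}E_{j_N}(Y_N)\in(0,\tfrac14],\qquad\gamma_N:=\frac{\alpha_N\delta_N}{160}.
\]
By Lemma~\ref{cell} and compactness there is $r_N>0$ such that, for all $\rho$, all $\tau\in[0,T_N]$ and all states $Z$ of the $N$-th cell,
\begin{subequations}
\begin{align}
\|Z-\rho Y_N(\tau)\|\le r_N\ &\Longrightarrow\ E_{j_N}(Z)\ge\mu_N,\label{tube}\\
\|Z-\rho Y_N(T_N)\|\le r_N\ &\Longrightarrow\ E_{m_N}(Z)\ge\rho^2(1-\tfrac34\alpha_N),\quad G(Z)\le\tfrac12\gamma_N.\label{target}
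\end{align}
\end{subequations}
Next we take $0<\gamma_N'\le\min\{\gamma_N/4,\ \delta_{N-1}\mu_N/2\}$ so small that
\begin{equation}\label{gp}
\big(2\|\Gamma_N\|\sqrt{2T_N}+\sqrt2\big)\Big(\frac{5\gamma_N'}{\delta_{N-1}\mu_N}\Big)^{1/2}\le\frac{r_N}{3K_N}.
\end{equation}
Every $\eps_N\in(0,1]$ will be subject to
\begin{equation}\label{eps}
\frac{2l_N}{n_N}\,\eps_N\|\Gamma_N\|\le\frac\sigma2\min\Big\{\sqrt{\gamma_N'},\sqrt{\gamma_{N+1}'},\kappa_N\Big\},\qquad\eps_N^2\le\frac{r_N}{3K_N}.
\end{equation}
This guarantees the smallness hypotheses on the operators in both applications of Lemma~\ref{wake} below.

We construct inductively $\eps_N$ and data $y_0^N$ with modes in $S_N$. The increment $y_0^N-y_0^{N-1}$ will lie in the modes $l_N,m_N,n_N$ and have energy at most $2\kappa_N$. The solution $y^N$ of \eqref{ivp} with $B=B_N$ and data $y_0^N$ will satisfy
\begin{equation}\label{ind}
E(y^N(t))\ge\prod_{i=1}^N(1-\alpha_i)\qquad\text{for all }t\ge0 .
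\end{equation}
We start with any $y_0^0$ of energy $1$ in the mode $j_1$. By \eqref{sums}, the total energy of each $y^N$ lies in $[\frac12,2]$. Suppose now that $y^{N-1}$ has been constructed.

\step{Step 2 (seeding the next cell)}
Let $\rho^2=\lim_{t\to\infty}E(y^{N-1}(t))$. The solution $y^{N-1}$ is bounded and finite-dimensional, so it has a limit point. By Lemmas~\ref{omega} and~\ref{detect}, this point lies in the single mode $m_{N-1}=j_N$, and its whole free orbit consists of limit points. In particular the $j_N$-component of $\rho Y_N(0)$ is a limit point. Let $Y^\flat$ be the part of $Y_N(0)$ in the modes $l_N,m_N,n_N$. For a time $t_0$ to be fixed, define
\[
y_0^N:=y_0^{N-1}+\rho\,\e^{-t_0\LL}Y^\flat .
\]
Write $y=y^N$, and let $Z$ be its component in the $N$-th cell. For $\eps_N=0$ we would have $y(t_0)=y^{N-1}(t_0)+\rho Y^\flat$. So we can fix $t_0$ such that, for $\eps_N=0$,
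\begin{equation}\label{start}
G_{N-1}(y(t_0))<\gamma_N',\qquad\|Z(t_0)-\rho Y_N(0)\|<\frac{r_N}{3K_N}.
\end{equation}
By continuous dependence this remains true for small $\eps_N>0$. We take $\eps_N^2=T_N/(2\pi M\rho^2)$, with an integer $M$ so large that \eqref{eps} and \eqref{start} hold. Let $t_i=t_0+2\pi i$.

\step{Step 3 (transfer)}
Since $p=\eps_Nq_{\Gamma_N}(Z)+q_{N-1}(y)$, the function $Z$ solves the equation of Lemma~\ref{aver} with $\eps=\eps_N$ and
\[
f=-\eps_Nq_{N-1}(y)\,[0,\Gamma_Nu]-p\,\ell_{N-1}(y)\,[0,e_{j_N}].
\]
We claim that
\begin{equation}\label{shadow}
\|Z(t_i)-\rho Y_N(iT_N/M)\|\le r_N,\qquad G_{N-1}(y(t_i))\le2\gamma_N'\qquad(0\le i\le M).
\end{equation}
For $i=0$ this follows from \eqref{start}. Assume it for all indices below $i$. By \eqref{tube}, $E_{m_{N-1}}\ge\mu_N$ at the corresponding times. We apply Lemma~\ref{wake} with index $N-1$ and with $\eps=\eps_N$, $\mu=\mu_N$, $\gamma=\gamma_N'$. (For $N=1$ its conclusion is trivial.) This gives the second inequality in \eqref{shadow}. Moreover $t_i-t_0\le2T_N/\eps_N^2$, $|u|\le2$ and $\|p\|_{L^2}\le\sqrt2$. So the lemma and \eqref{gp} give
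\[
\int_{t_0}^{t_i}\|f\|\d t\le2\|\Gamma_N\|\sqrt{2T_N}\,\|q_{N-1}(y)\|_{L^2(t_0,t_i)}+\sqrt2\,\|\ell_{N-1}(y)\|_{L^2(t_0,t_i)}\le\frac{r_N}{3K_N}.
\]
Now Lemma~\ref{aver}, \eqref{eps} and \eqref{start} yield the first inequality in \eqref{shadow}, and the claim is proved. For $i=M$, \eqref{target} implies
\[
E_{m_N}(y(t_M))\ge\rho^2(1-\tfrac34\alpha_N),\qquad G_N(y(t_M))\le G(Z(t_M))+G_{N-1}(y(t_M))\le\gamma_N .
\]

\step{Step 4 (after the transfer)}
We apply Lemma~\ref{wake} once more, from the time $t_M$, with index $N$ and with $\eps=0$, $\mu=\frac14$, $\gamma=\gamma_N$. Here $p=q_N(y)$. At $t_M$ we have $E_{m_N}\ge\frac14$. If this holds at $t_M,\dots,t_{i-1}$, then
\[
G_N(y(t_i))\le2\gamma_N,\qquad\int_{t_M}^{t_i}p^2\d t\le\frac{20\gamma_N}{\delta_N}=\frac{\alpha_N}8\le\frac{\rho^2\alpha_N}4 .
\]
Hence $E(y(t_i))\ge\rho^2(1-\alpha_N)$, and
\[
E_{m_N}(y(t_i))\ge E(y(t_i))-G_N(y(t_i))\ge\tfrac38-2\gamma_N\ge\tfrac14 .
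\]
By induction these bounds hold for all $i\ge M$. Since the energy is monotone, \eqref{ind} follows.

\step{Step 5 (passage to the limit)}
By \eqref{sums} and \eqref{eps}, the limits $y_0=\lim y_0^N$ and $B_\infty=\lim B_N$ exist in norm, and $1\le E(y_0)\le1+2^{1-N_0}$. Define
\[
B:=B_\infty+\sum_{k\notin S}\e^{-k}\la\,\cdot\,,e_k\ra e_k .
\]
Since $\kappa_N=\e^{-m_N}$, the entries $B_{ik}$ decay exponentially in $i+k$, and the Fourier coefficients of $y_0$ decay exponentially as well. So the kernel of $B$ and the data are real analytic.

To check (A3), let $q(\e^{t\LL}y)\equiv0$. A mode $k\notin S$ contributes a nonzero multiple of $a_k^2$ at the frequency $2k$, which belongs to no $\Sigma_N$. Hence these $a_k$ vanish, and so do the coefficients \eqref{h} of every cell. As in Lemma~\ref{detect}, $a_k=0$ for all $k\in S$. Thus $y=0$. Since $B$ is compact, Theorem~\ref{bs} shows that all solutions tend to zero weakly.

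The solution with data $y_0$ has no modes outside $S$, so it also solves \eqref{ivp} with $B_\infty$ in place of $B$. By Proposition~\ref{exist}, $y^N(t)\to y(t)$ for each $t$. Now \eqref{ind} and \eqref{sums} give
\[
E(y(t))\ge1-6\cdot2^{-N_0}\ge(1-2^{3-N_0})E(y_0)\ge\chi E(y_0).\qedhere
\]
\end{proof}

\begin{rem}
The solution of Theorem~\ref{main} is classical \cite[Theorem~6.1.5]{Pazy}, and $\omega(y_0)=\emptyset$. Since $\LL$ has compact resolvent, $\|\LL y(t)\|\to\infty$, and therefore $\|y_t(t)\|\to\infty$. So for this system the bound on the time derivative, which gives precompactness in \cite{MSAK}, fails even for analytic data.
\end{rem}

\section{Conclusions}

For compact control operators, the condition of Ball and Slemrod ensures that the quadratic feedback empties every fixed mode. It does not ensure that the energy is dissipated. Theorem~\ref{main} shows that almost all of it may instead travel to infinite frequency, even for a string with a symmetric and smoothing control operator. Thus the known strong stability results for diagonal operators do not extend to the general case. A sufficient additional hypothesis is (A4), under which the dissipation controls the energy of time increments. It holds for all diagonal operators and for the clamped beam with an axial load.

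The operator in the counterexample is nonlocal and exploits exact resonances. We do not know whether a multiplication operator can produce the same effect. Also, Theorem~\ref{main} concerns the feedback \eqref{fb}, and does not exclude strong stabilization by other feedback laws.

\appendix
\section{The Spectrum of the Clamped Beam}

We prove \eqref{spec} from the classical formulas for the clamped beam, see e.g.\ \cite{Ble}. One has $\omega_k=\xi_k^2$, where $\xi_k$ is the root of $\cos\xi\cosh\xi=1$ in $(k\pi,(k+1)\pi)$. The normalized eigenfunctions are
\[
e_k=\cosh\xi_kx-\cos\xi_kx-\varsigma_k(\sinh\xi_kx-\sin\xi_kx),\qquad\varsigma_k=\frac{\cosh\xi_k-\cos\xi_k}{\sinh\xi_k-\sin\xi_k}.
\]
Each is even or odd about $x=\frac12$, and $\varsigma_k=1+O(\e^{-\xi_k})$.

\begin{proof}[Proof of \eqref{spec1}]
Write $\xi_k=(k+\frac12)\pi+\phi_k$. Then $|\sin\phi_k|=1/\cosh\xi_k\le1/\cosh\pi$, so $0<|\phi_k|<0.09$. Hence
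\[
\varrho_k:=\omega_k-\tfrac{\pi^2}4(2k+1)^2=\phi_k\big((2k+1)\pi+\phi_k\big)
\]
satisfies
\[
0.8\le\frac{|\varrho_k|}{2\pi(2k+1)\e^{-(k+1/2)\pi}}\le1.2 .
\]
This gives $|\varrho_1|<\frac14$ and $0<|\varrho_{k+1}|<\frac14|\varrho_k|$. Suppose that $2\omega_j=\omega_i\pm\omega_k$ with $i\ne k$. Then $2\varrho_j-\varrho_i\mp\varrho_k$ is an integer multiple of $\pi^2/4$ of modulus less than $1$, so it vanishes. But it is a nontrivial integer combination of the $\varrho$'s whose coefficients have absolute sum at most $4$. Its nonzero term of lowest index therefore exceeds all the others together in modulus, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{spec2}]
We have $B_{kk}=\int_0^1(e_k')^2\d x>0$ and
\[
e_k'(x)/\xi_k=\sin\xi_kx+\cos\xi_kx+O\big(\e^{-\xi_kx}+\e^{-\xi_k(1-x)}\big).
\]
So $B_{kk}/\omega_k\to1$. For $i\ne k$, the eigenvalue equation and the symmetry of $B$ give
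\[
(\xi_i^4-\xi_k^4)B_{ik}=\int_0^1(e_k''''e_i''-e_i''''e_k'')\d x=\big[e_k'''e_i''-e_i'''e_k''\big]_0^1 .
\]
Here $e_k''(0)=2\xi_k^2$ and $e_k'''(0)=-2\varsigma_k\xi_k^3$, and the two endpoints contribute equally up to sign. Therefore
\[
\frac{|B_{ik}|}{\omega_i}\le\frac{8\xi_k^2\,|\varsigma_i\xi_i-\varsigma_k\xi_k|}{|\xi_i^4-\xi_k^4|}\le\frac{Ck^2|i-k|}{|i-k|(i+k)^3}\le\frac C{i+k}.\qedhere
\]
\end{proof}

\end{document}
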